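\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Metric foliations of homogeneous spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
Foliations with locally equidistant leaves are called \textit{metric}. We classify the metric foliations of all Riemannian homogeneous spheres, with no restriction on the dimension of the sphere or of the leaves. Each one is the orbit foliation of an isometric action or a Hopf fibration, and we list those that are not homogeneous.

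In particular, a homogeneous sphere is a geodesic orbit space if and only if all of its one-dimensional metric foliations are homogeneous.
\end{abstract}
\maketitle

\setcounter{secnumdepth}{1}

\section{\bf Introduction}

Consider a smooth foliation of a Riemannian $n$-manifold by leaves of dimension $k$, where always $0<k<n$. It is called \textit{metric}, or Riemannian, if its leaves keep a locally constant distance from each other. It is called \textit{homogeneous} if its tangent spaces are spanned by local Killing fields tangent to the leaves. The second property implies the first. On a space with many symmetries one hopes to find all metric foliations and to see which of them are inhomogeneous.

For round spheres this was achieved by Gromoll--Grove \cite{GrGr}, Wilking \cite{Wi} and Lytchak--Wilking \cite{LyWi}: the only inhomogeneous example is the Hopf fibration $S^{15}\to S^8$. Radeschi, Scoffone and Wiemeler \cite{RSW} recently treated the projective spaces, with a topological classification for arbitrary metrics and a metric classification for the symmetric ones. On compact Lie groups with bi-invariant metrics, one-dimensional metric foliations are homogeneous \cite{Mu}, while higher-dimensional ones need not be \cite{KeSh}. On compact normal homogeneous spaces, metric foliations with closed leaves have basic mean curvature \cite{LMR}.

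The work closest to ours is that of Mainkar and Schmidt \cite{MaSc}. They proved that the homogeneous three-spheres having only homogeneous metric foliations are exactly the naturally reductive ones. We extend their theorem to a classification on all homogeneous spheres. Below, a \textit{Hopf fibration} is the image of a standard one under any element of $O(n+1)$.\\

\noindent\textbf{Main Theorem.} \textit{Every metric foliation of a Riemannian homogeneous sphere is either the orbit foliation of a locally free isometric action of $\R$ or $SU(2)$, or a complex, quaternionic or octonionic Hopf fibration.}\\

To say exactly which foliations occur, we need a normal form for the metric. Use the round metric $g_0$ of $S^n\subset\R^{n+1}$ to identify covectors with vectors. For a metric $g$, let $H_g(x,p)$ be the squared $g$-norm of the covector $p$ at $x$, and let $H_0=|p|^2$. For $Z\in\so(n+1)$, put $\hat Z(x,p)=\la Zx,p\ra$. Given a Hopf fibration $\V$, let $C(x,p)$ be the squared length of the component of $p$ tangent to $\V$. Up to homothety, every homogeneous sphere is $(S^n,g)$ with
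\begin{equation}\label{normal}
H_g=H_0+c\,C+\hat\xi_+\hat\xi_-,\qquad c\in\R,\quad \xi_\pm\in\so(n+1),
\end{equation}
of one of the following types.
\begin{itemize}
\item[(R)] The round metric: $c=0$ and $\xi_\pm=0$.
\item[(C)] The Berger metrics: $n\geq3$, $c=0$, and $\xi_\pm$ are nonzero multiples of one orthogonal complex structure, whose orbits form $\V$.
\item[(H)] Here $n=4m-1$, $\V$ is the Hopf fibration of a quaternionic structure $I_1,I_2,I_3$, and $H_g=H_0+\sum q_a\hat I_a^2$ with $-1<q_1\le q_2\le q_3$. Thus
$$c=q_2,\qquad \xi_\pm=\sqrt{q_3-q_2}\,I_3\pm\sqrt{q_2-q_1}\,I_1.$$
We call $g$ \textit{triaxial} if $q_1<q_2<q_3$. When $n=3$ this type is reserved for triaxial metrics, scaled so that $c=0$.
\item[(O)] Here $n=15$, $\V$ is octonionic, $c\ne0$ and $\xi_\pm=0$.
\end{itemize}
The matrices $\xi_\pm$ are either both zero or both nonzero multiples of complex structures. They are linearly independent exactly when $g$ is triaxial.

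The Main Theorem is contained in the second of the next two theorems, whose proof rests on the first. In both, $g$ is as in (\ref{normal}).

\begin{thm}\label{main1}
A foliation of $S^n$ that is metric for $g$ is also metric for $g_0$.
\end{thm}

\begin{thm}\label{main2}
The homogeneous metric foliations of $(S^n,g)$ are the orbit foliations of the locally free linear actions of $\R$ and $SU(2)$ that preserve $g$. The inhomogeneous metric foliations are precisely the following.
\begin{enumerate}
\item For triaxial $g$: the two complex Hopf fibrations generated by $\xi_+$ and by $\xi_-$.
\item For $n\geq7$ and $\xi_\pm\neq0$: if $c\neq0$, the quaternionic Hopf fibration $\V$; if $c=0$, every quaternionic Hopf fibration to which $\xi_+$ or $\xi_-$ is tangent.
\item For $n=15$: in type {\rm(O)}, the fibration $\V$; in the other types, every octonionic Hopf fibration that is preserved by $\xi_+$ and $\xi_-$ and also, if $c\neq0$, by $I_1,I_2,I_3$.
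\end{enumerate}
\end{thm}

Mainkar and Schmidt constructed an inhomogeneous example on each triaxial three-sphere. Theorem \ref{main2} shows that there are exactly two. Their characterization of natural reductivity splits into two different statements in higher dimensions. Recall that a \textit{geodesic orbit space} is a Riemannian manifold whose geodesics are orbits of one-parameter groups of isometries.

\begin{cor}\label{cor1}
All one-dimensional metric foliations of a homogeneous sphere are homogeneous if and only if the sphere is a geodesic orbit space.
\end{cor}

\begin{cor}\label{cor2}
All metric foliations of $(S^n,g)$ are homogeneous if and only if $n\ne15$ and $g$ is round, or a Berger metric with $n=3$ or $n\equiv1 \pmod 4$, or of type {\rm(H)} with $q_1=q_2=q_3$.
\end{cor}

For instance, the Berger seven-spheres are naturally reductive but have inhomogeneous metric foliations. We also obtain the counterpart of \cite{RSW} for the non-symmetric homogeneous metrics on projective spaces.

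\begin{cor}\label{cor3}
For a homogeneous metric on $\mathbb{CP}^{2m-1}$ that is not symmetric, the twistor fibration over $\mathbb{HP}^{m-1}$ is the only metric foliation.
\end{cor}

Our proofs use the classification for round spheres; they do not reprove it. The idea of exploiting the return of a geodesic to its Hopf fiber comes from \cite{MaSc}, where it shows that a metric foliation of a Berger three-sphere is Hopf invariant. For the metrics of type (H) we also use Montgomery's formula for the rotation of a rigid body \cite{Mo}. Whether the ``if'' part of Corollary \ref{cor1} holds for all compact geodesic orbit spaces is not decided here.

Section 2 collects background material, and Section 3 contains lemmas on foliations of round spheres. Sections 4 and 5 prove Theorems \ref{main1} and \ref{main2}. The corollaries are deduced at the end of Section 5.

\section{\bf Preliminaries.}

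\subsection{Homogeneous spheres.}
A transitive effective action of a compact connected Lie group on a sphere is equivalent to a linear one, and these actions are classified; see \cite[7.13]{Be}. We apply this to the identity component of the isometry group. Ziller's description of the invariant metrics \cite{Zi} then gives the normal form (\ref{normal}), with the additional property that \textit{every Killing field of $g$ lies in $\so(n+1)$}. We assume this throughout, identifying a matrix $Z$ with the vector field $x\mapsto Zx$.

A \textit{quaternionic structure} on $\R^{4m}$ consists of skew matrices with $I_a^2=-1$ and $I_1I_2=I_3$. We write $\fs$ for their span, and identify $\fs$ with Euclidean $\R^3$ through this basis. The group $Sp(1)=\exp\fs$ acts freely on $T^*S^n$, and
$$\mu=(\hat I_1,\hat I_2,\hat I_3):T^*S^n\to\fs$$
is equivariant. We have $C=|\mu|^2$. The Hamiltonian vector field of a function $F(\mu)$ at a point $z$ is the infinitesimal action of $\nabla F(\mu(z))\in\fs$. In particular, the flow of $C$ is
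\begin{equation}\label{Cflow}
(x,p)\mapsto(hx,hp),\qquad h=e^{2t\mu(x,p)}.
\end{equation}

\subsection{Metric foliations.}
Let $\F$ be a foliation of a manifold $M$, and let $\Sigma\subset T^*M$ be the annihilator of $T\F$. For a vector field $V$, write $\hat V(x,p)=p(V)$. The Hamiltonian flow of $\hat V$ is the lift of the flow of $V$. A tensor or distribution is \textit{invariant along} $\F$ if it is preserved by the local flows of all vector fields tangent to $\F$.

\begin{defn}
A smooth function on $T^*M$ is \textit{basic} if its Hamiltonian vector field is tangent to $\Sigma$.
\end{defn}

\begin{lem}\label{basic}
\begin{enumerate}
\item Tangency of the Hamiltonian field of $F$ to $\Sigma$ at a point depends only on the germ of $F|_\Sigma$ there. The basic functions form an algebra containing all functions that vanish on $\Sigma$.
\item The function $\hat Z$ is basic if and only if the flow of $Z$ preserves $\F$. A fiberwise quadratic function is basic if and only if the section of $\operatorname{Sym}^2(TM/T\F)$ that it induces is invariant along $\F$.
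\item The foliation $\F$ is metric for $g$ if and only if $H_g$ is basic.
\end{enumerate}
\end{lem}

\begin{proof}
Locally, $\Sigma$ is cut out by the functions $\hat V$ with $V$ in a frame of $T\F$, and the Hamiltonian fields of these functions are tangent to $\Sigma$. So the field of $F$ is tangent to $\Sigma$ where all $\{\hat V,F\}$ vanish, and these brackets are derivatives of $F|_\Sigma$. This gives (1) and (2). Statement (3) is the standard fact that $\F$ is metric exactly when geodesics orthogonal to one leaf remain orthogonal to the leaves.
\end{proof}

The point of (3) is that $\Sigma$ does not depend on $g$, and the condition is linear in $H_g$. We will use the following theorem, which is Theorem 1.1 and Corollary 1.2 of \cite{LyWi} and incorporates \cite{GrGr,Wi}.

\begin{thm}\label{LW}
Let $\F$ be a metric foliation for some Riemannian metric on $S^n$. Then $k=1$, or $k=3$ and $n\equiv3\pmod4$, or $k=7$ and $n=15$. If the metric is $g_0$, then $\F$ is either the orbit foliation of a locally free isometric action of $\R$ or $SU(2)$, or an octonionic Hopf fibration.
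\end{thm}

Since $S^2$ has no line field, in every case $2k<n$.

\section{\bf Round spheres.}

\subsection{Octonionic Hopf fibrations.}
We use the standard description by Clifford matrices; see for example \cite{Ra}. Let $P_0,\dots,P_8$ be symmetric $16\times16$ matrices with $P_iP_j+P_jP_i=2\delta_{ij}$. Put $P_v=\sum v_iP_i$ for $v\in\R^9$, and define
$$\rho:S^{15}\to S^8,\qquad \rho(x)=(\la P_ix,x\ra)_{i=0}^8.$$
The fibers of $\rho$ form an octonionic Hopf fibration $\mathcal O$, and all such fibrations arise in this way. The fiber over $b$ is the unit sphere of the $+1$-eigenspace $E_b$ of $P_b$. For a unit vector $v\perp b$, the matrix $P_v$ exchanges $E_b$ and $E_{-b}=E_b^\perp$. The horizontal vectors at a unit vector $y\in E_b$ are the $P_vy$ with $v\perp b$, and $d\rho(P_vy)=2v$.

The products of at most four distinct $P_i$ form a basis of $\operatorname{End}(\R^{16})$. So $\operatorname{End}(\R^{16})=\Lambda^0\oplus\dots\oplus\Lambda^4$, where $\Lambda^j=\Lambda^j\R^9$. The summands $\Lambda^0,\Lambda^1,\Lambda^4$ are symmetric, and $\Lambda^2,\Lambda^3$ are skew. The algebra $\Lambda^2=\spin(9)$ preserves $\mathcal O$. It is transitive on $S^{15}$ and acts on $S^8$ as $\so(9)$.

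\begin{lem}\label{cliff}
Let $M:E_b\to E_{-b}$ be linear, and let $N\subset b^\perp$ be a subspace of dimension at least four. If $\la My,P_vy\ra=0$ for all $y\in E_b$ and $v\in N$, then $M=P_w|_{E_b}$ for some $w\perp b$.
\end{lem}

\begin{proof}
The map $M$ extends uniquely to a skew matrix anticommuting with $P_b$. Such a matrix has the form $P_wP_b+\phi$ with $w\perp b$ and $\phi\in\Lambda^3(b^\perp)$. Let $v\in N$ be a unit vector. Since $\Lambda^2$ is skew, for $y\in E_b$ we have
$$0=\la P_vMy,y\ra=\la v,w\ra|y|^2+\la(v\wedge\phi)y,y\ra.$$
The symmetric matrix $v\wedge\phi$ commutes with $P_b$, so it equals $-\la v,w\ra$ on $E_b$. It anticommutes with $P_v$, so it equals $\la v,w\ra$ on $E_{-b}$. Thus $v\wedge\phi=-\la v,w\ra P_b$ lies in $\Lambda^4\cap\Lambda^1=0$. A three-form divisible by four independent vectors is zero, so $\phi=0$.
\end{proof}

\begin{lem}\label{spin}
Let $\E\supset T\mathcal O$ be a distribution of rank at most $11$ on a nonempty open subset of $S^{15}$, invariant along $\mathcal O$. If $Z\in\so(16)$ is tangent to $\E$, then $Z\in\spin(9)$.
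\end{lem}

\begin{proof}
Fix $x$ in the open set and put $b=\rho(x)$. For $y$ near $x$ in its fiber, $U=d\rho(\E_y)$ is independent of $y$, and $\dim U\le4$. For $v\in b^\perp\cap U^\perp$ we get
$$2\la Zy,P_vy\ra=\la d\rho(Zy),v\ra=0$$
for these $y$, and hence $\la Zy,P_vy\ra=0$ for all $y\in E_b$. Apply Lemma \ref{cliff} to the $E_{-b}$-component of $Z|_{E_b}$. It shows that the part of $Z$ anticommuting with $P_b$ has the form $P_wP_b$. So the $\Lambda^3$-component $Z_3$ of $Z$ has no part in $\Lambda^3(b^\perp)$; that is, $b\wedge Z_3=0$. This holds for an open set of $b$, so $Z_3=0$.
\end{proof}

\subsection{Killing fields and metric foliations.}
In this subsection $\F$ is metric for $g_0$, and we view $\Sigma$ as its orthogonal distribution. If $k\le3$, let $\fk\subset\so(n+1)$ be the Lie algebra of the action in Theorem \ref{LW}, with basis $K_1,\dots,K_k$. As the action is locally free, \textit{the nonzero elements of $\fk$ are invertible matrices}. If $k=7$, put $\fk=0$.

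\begin{lem}\label{const}
A smooth function $f$ on an open subset of $S^n$ with $df|_\Sigma=0$ is locally constant.
\end{lem}

\begin{proof}
Suppose $k\le3$, and write $df=\sum a_jK_j^\flat$. Fix $x$ and put $K=\sum a_j(x)K_j$. For $X,Y\in\Sigma_x$ we have $0=d(df)(X,Y)=2\la KX,Y\ra$, and also $\la Kx,Y\ra=0$. So $K$ maps $\R x\oplus\Sigma_x$ into its orthogonal complement $T_x\F$. Since $n+1-k>k$, the matrix $K$ is singular, and therefore $K=0$.

Suppose $k=7$. The fields $P_iy-\la P_iy,y\ra y$ are horizontal, and their brackets are the fields $\pm2P_iP_jy$, $i\neq j$. These annihilate $f$ and span each tangent space.
\end{proof}

\begin{lem}\label{tangent}
Let $Z,W\in\so(n+1)$, and let $\Omega\subset S^n$ be nonempty, open and connected.
\begin{enumerate}
\item If $Z$ is tangent to $\F$ on $\Omega$, then $Z\in\fk$.
\item Suppose that on $\Omega$ the field $W$ is nowhere tangent to $\F$, and $Z-\lambda W$ is tangent to $\F$ for some function $\lambda$. Then $\lambda$ is constant and $Z-\lambda W\in\fk$.
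\end{enumerate}
\end{lem}

\begin{proof}
(1) If $k=7$, Lemma \ref{spin} gives $Z\in\spin(9)$. It induces the zero field on an open subset of $S^8$, so $Z=0$. If $k\le3$, write $Z=\sum f_jK_j$. The Killing equation, evaluated on $X\in\Sigma_x$ and $V\in T_x\F$, reads $\sum df_j(X)\la K_jx,V\ra=0$. So $df_j|_\Sigma=0$, and the $f_j$ are constant by Lemma \ref{const}.

(2) The function $\lambda$ is smooth, and $\hat Z=\lambda\hat W$ on $\Sigma$. The geodesic flow preserves $\Sigma$, $\hat Z$ and $\hat W$. Hence $d\lambda(p)\,\hat W(x,p)=0$ for $p\in\Sigma_x$. As $\hat W$ is a nonzero linear form on $\Sigma_x$, we get $d\lambda|_\Sigma=0$. Now use Lemma \ref{const} and (1).
\end{proof}

\section{\bf Proof of Theorem \ref{main1}.}

We prove the stronger statement that the three terms of (\ref{normal}) can be separated.

\begin{prop}\label{split}
A foliation $\F$ is metric for $g$ if and only if each of $H_0$, $cC$ and $\hat\xi_+\hat\xi_-$ is basic.
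\end{prop}

The proof follows two lemmas. In both, $\F$ is metric for $g$. We write $\phi^F_t$ for the Hamiltonian flow of $F$.

\begin{lem}\label{periodic}
Unless $g$ is a triaxial metric on $S^3$, the function $H_0$ is basic.
\end{lem}

\begin{proof}
We may assume that $g$ is not round. Put $Q=H_g-H_0$. Then $Q(x,p)$ depends only on the restriction of $p$ to $T_x\V$. Moreover $\{Q,H_0\}=0$: the functions $\hat\xi_\pm$ are constant along round geodesics, and so is $C$, because the fibers of $\V$ are totally geodesic. Hence $\phi^{H_g}_t=\phi^Q_t\circ\phi_t^{H_0}$. Since great circles are closed,
\begin{equation}\label{return}
\phi^{H_g}_t(x,p)=\phi^Q_t(x,p)\qquad\text{whenever }t|p|\in\pi\mathbb Z.
\end{equation}

Fix $(x,p)\in\Sigma$ and $t\ne0$. The leaves of both $\F$ and $\V$ have dimension less than $n/2$, so some nonzero $p_0\in\Sigma_x$ annihilates $T_x\V$. Choose a smooth function $f$ that is constant on the fibers of $\V$ and has $df_x=p_0$. Fiberwise translation by $s\,df$ is symplectic and preserves $Q$, so it commutes with $\phi_t^Q$. Writing $\phi^Q_t(x,p)=(y,p')$, we obtain
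$$\phi_t^Q(x,p+sp_0)=(y,p'+s\,df_y)\qquad\text{for all }s\in\R.$$
There are infinitely many $s$ with $t|p+sp_0|\in\pi\mathbb Z$. For each of them, (\ref{return}) gives $p'+s\,df_y\in\Sigma_y$. As $\Sigma_y$ is a vector space, $p'\in\Sigma_y$. So $Q$ is basic, and therefore so is $H_0=H_g-Q$.
\end{proof}

\begin{lem}\label{top}
Let $g$ be of type {\rm(H)}. If a function $Q=\sum r_a\hat I_a^2$ with $r_1\le r_2\le r_3$ and $r_2\neq0$ is basic, then $C$ is basic.
\end{lem}

\begin{proof}
Where $\mu\neq0$, let $\psi_\theta(z)=e^{\theta\mu(z)/|\mu(z)|}z$. By (\ref{Cflow}), this circle action has the same orbits as the flow of $C$. It commutes with the flow of $Q$.

We first recall how the two flows are related. Let $\mu(z)\ne0$, and suppose that $\epsilon=Q(z)/C(z)$ lies in $(r_1,r_2)\cup(r_2,r_3)$. Rescaling $z$, we may assume $|\mu(z)|=1$. Along the $Q$-orbit of $z$, the vector $\mu$ solves Euler's equations and traverses one of the two antipodal closed curves $\{\sum r_a\mu_a^2=\epsilon\}\subset S^2$. Let $\tau(\epsilon)$ be its period, and let $A(\epsilon)$ be the area of the smaller disc it bounds. Then
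\begin{equation}\label{phase}
\phi^Q_{\tau(\epsilon)}(z)=\psi_{\Theta}(z),\qquad \Theta=2\epsilon\,\tau(\epsilon)\pm\tfrac12A(\epsilon).
\end{equation}
This is Montgomery's formula \cite{Mo}. To see it, write $Q=\epsilon C+(Q-\epsilon C)$ with $\epsilon$ held fixed. The first summand contributes $2\epsilon\tau$. Along the orbit, the gradient in $\mu$ of the second summand is orthogonal to $\mu$. Its flow is therefore horizontal for the Hopf fibration $\mu:Sp(1)z\to S^2$, and contributes the holonomy $\pm A/2$.

On each of the two intervals, $\tau$ and $A$ are real analytic, and $A$ is bounded. As $\epsilon\to r_2$, the curves pass arbitrarily close to both equilibria $\pm I_2$, so $\tau\to\infty$. Since $r_2\ne0$, the function $\Theta$ is unbounded, and so nonconstant, for either sign. Thus $\Theta/\pi$ is irrational for all but countably many $\epsilon$. If $z\in\Sigma$ and $\Theta/\pi$ is irrational, then by (\ref{phase}) the closed set $\Sigma$ contains the entire $\psi$-orbit of $z$.

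Let $\mathcal N$ be the open subset of $\Sigma$ on which the Hamiltonian field of $C$ is not tangent to $\Sigma$. Suppose it is nonempty. On $\mathcal N$ we have $\mu\neq0$, and we have just shown that $Q/C$ takes only countably many values there. So $Q/C$ is locally constant on $\mathcal N$. A nonzero constant would contradict Lemma \ref{basic}(1), since $Q$ is basic. Hence $Q=0$ on $\mathcal N$.

Let $\Omega\subset S^n$ be the projection of $\mathcal N$, an open set. For $x\in\Omega$, the form $\sum r_a\mu_a^2$ vanishes on the nonzero subspace $\ell_x=\mu(\Sigma_x)$ of $\fs$. A quadratic form on $\R^3$ that vanishes on a plane has middle eigenvalue zero, so $\ell_x$ is a line. If $n=3$ this is a contradiction, because $\dim\Sigma_x=2$ and $\mu$ is injective on $T_x^*S^3$.

If $n\ge7$, then $\F$ is metric for $g_0$ by Lemma \ref{periodic}. The round geodesic flow preserves $\Sigma$ and $\mu$. So the smooth map $\ell:\Omega\to\mathbb{RP}^2$ satisfies $d\ell(p)=0$ for all $p\in\Sigma_x$ with $\mu(x,p)\ne0$, and hence for all $p\in\Sigma_x$. By Lemma \ref{const}, $\ell$ is constant on a ball. On this ball the fields in the plane $\ell^\perp\subset\fs$ are tangent to $\F$. They generate $\fs$ as a Lie algebra, so $\mu(\Sigma_x)=0$, again a contradiction.
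\end{proof}

\noindent\textit{Proof of Proposition \ref{split} and Theorem \ref{main1}.}
Sufficiency follows from Lemma \ref{basic}. Conversely, let $H_g$ be basic. It is enough to show that $H_0$ and $cC$ are basic.

If $g$ is a triaxial metric on $S^3$, then $c=0$, and Lemma \ref{top} with $Q=H_g$ shows that $C=H_0$ is basic. Otherwise $H_0$ is basic by Lemma \ref{periodic}. If moreover $c\neq0$, then $cC=H_g-H_0$ in type (O), while in type (H) Lemma \ref{top} applies to $Q=H_g-H_0$. Finally, that $H_0$ is basic is the assertion of Theorem \ref{main1}.\qed

\section{\bf Proof of Theorem \ref{main2}.}

In view of Proposition \ref{split}, we take a foliation $\F$ that is metric for $g_0$ and determine when $\hat\xi_+\hat\xi_-$ and $C$ are basic. The algebra $\fk$ is as in Section 3.

\begin{prop}\label{product}
Suppose that $\xi_\pm\ne0$ and that $\hat\xi_+\hat\xi_-$ is basic. If $k\le3$, then either one of $\xi_\pm$ lies in $\fk$, or both commute with $\fk$. If $k=7$, then both preserve $\F$.
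\end{prop}

\begin{proof}
Assume that neither of $\xi_\pm$ lies in $\fk$; this is automatic if $k=7$. By Lemma \ref{tangent}(1), there is a ball on which their classes $\bar\xi_\pm$ in $TS^n/T\F$ vanish nowhere. The symmetric product $\bar\xi_+\bar\xi_-$ is invariant along $\F$. By unique factorization, the unordered pair of lines $\R\bar\xi_\pm$ is invariant, and by continuity so is each line. Thus $T\F\oplus\R\xi$ is invariant along $\F$, where $\xi$ is either of $\xi_\pm$. If $k=7$, Lemma \ref{spin} finishes the proof.

Let $k\le3$ and $K\in\fk$. Then $[K,\xi]-\lambda\xi$ is tangent to $\F$ for some function $\lambda$. By Lemma \ref{tangent}(2), $\lambda$ is constant and $[K,\xi]-\lambda\xi\in\fk$. The operator $\operatorname{ad}K$ is skew and preserves $\fk$, so it has no nonzero real eigenvalue on $\so(n+1)/\fk$. Hence $\lambda=0$, and $\xi$ normalizes $\fk$.

Write $\xi=\xi'+\xi''$ with $\xi'\in\fk$ and $0\neq\xi''\perp\fk$. Then $[\xi'',\fk]\subset\fk\cap\fk^\perp=0$. If $k=1$ we are done. If $k=3$, some element of $\exp\fk$ conjugates $\xi$ to $-\xi'+\xi''$. Since $\xi^2$ is scalar, $(\xi'+\xi'')^2=(-\xi'+\xi'')^2$, so $\xi'\xi''=0$. Thus $\xi'$ is singular, which forces $\xi'=0$.
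\end{proof}

In the next three propositions we assume that \textit{$C$ is basic, and that $\V$ is either quaternionic with $n\ge7$ or octonionic.} Put
$$\E=T\F+T\V.$$
The image of the section of $\operatorname{Sym}^2(TS^n/T\F)$ induced by $C$ is $\E/T\F$. So $\E$ is invariant along $\F$, and in particular its rank is constant on each leaf of $\F$. Let $\Omega$ be the open set where this rank is maximal. It is dense, since $\F$ and $\V$ are real analytic. On $\Omega$ we have $[T\F,\E]\subset\E$ and $[T\V,T\V]\subset T\V$. So $\E$ is involutive on $\Omega$, and hence also invariant along $\V$ there.

\begin{prop}\label{mixed}
If $\V$ is octonionic and $k\le3$, then $\fk$ preserves $\V$. If $\V$ is quaternionic and $k=7$, then $\fs$ preserves $\F$.
\end{prop}

\begin{proof}
In both cases $\E$ has rank at most $10$. Apply Lemma \ref{spin} with $\mathcal O=\V$ and with $\mathcal O=\F$, respectively.
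\end{proof}

\begin{prop}\label{quat}
If $\V$ is quaternionic and $k\le3$, then $\fk\subset\mathfrak{sp}(m)\oplus\fs$, where $\mathfrak{sp}(m)$ is the centralizer of $\fs$ in $\so(4m)$. In particular, $\fk$ preserves $\V$.
\end{prop}

\begin{proof}
Each $K\in\fk$ can be written as $K=K_0+\sum S_aI_a$, where $K_0\in\mathfrak{sp}(m)$ and the $S_a$ are symmetric matrices commuting with $\fs$. We must show that the $S_a$ are scalar. Suppose that $S_1$, say, is not.

The elements of $\so(4m)$ tangent to $\E$ on $\Omega$ form a Lie algebra containing $\fk$ and $\fs$. It contains $[I_a,[I_b,K]]=4S_aI_b$ for $a\ne b$. After one more bracket, it contains $S_aI_b$ for all $a,b$.

Write $S_ax=\sigma_ax+e_a$ with $\sigma_a\in\R$ and $e_a\perp x$. Since $S_aI_b$ is skew, $e_a$ is orthogonal to the quaternionic line of $x$. Choose a ball $\Omega'\subset\Omega$ on which $e:=e_1$ does not vanish, and let $x\in\Omega'$. Then $\E_x$ contains the six-dimensional space $\fs x\oplus\fs e$. Hence $k=3$ and
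\begin{equation}\label{six}
\E_x=\fs x\oplus\fs e=\fs x\oplus\fk x.
\end{equation}
It follows that $\fs e_a\subset\fs e$. As $\R e$ is the orthogonal complement of $\fs e$ in the quaternionic line of $e$, we get $e_a=\gamma_ae$ with $\gamma_a\in\R$ and $\gamma_1=1$. Put
$$\sigma=\sum\sigma_aI_a,\qquad\gamma=\sum\gamma_aI_a,\qquad \nu(p)=\sum\la I_ae,p\ra I_a,$$
and abbreviate $\mu(x,p)$ to $\mu(p)$. By (\ref{six}), the linear map $\mu:\Sigma_x\to\fs$ is onto.

Let $p\in\Sigma_x$ and $h=e^{t\mu(p)}$. Since $C$ is basic, (\ref{Cflow}) gives $(hx,hp)\in\Sigma$. Therefore
$$0=\la h^{-1}Khx,p\ra=\la K_0x,p\ra+(h^{-1}\sigma h)\cdot\mu(p)+(h^{-1}\gamma h)\cdot\nu(p).$$
Conjugation by $h$ rotates $\fs$ about $\mu(p)$, so the first two terms do not depend on $t$. Hence neither does the third. For $\mu(p)\neq0$, this means that $\gamma$ or $\nu(p)$ is a multiple of $\mu(p)$. Since $\gamma\ne0$ and $\mu$ is onto, $\nu(p)\in\R\mu(p)$ for a dense set of $p$, and so whenever $\mu(p)\neq0$. Thus $\nu$ vanishes on $\ker\mu$, and it induces an endomorphism of $\fs$ for which every vector is an eigenvector. We conclude that $\nu=\lambda\mu$ on $\Sigma_x$ for some $\lambda=\lambda(x)\in\R$.

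This says that $I_b(e-\lambda x)\in T_x\F$ for each $b$. Equivalently, $S_1I_b-(\sigma_1+\lambda)I_b$ is tangent to $\F$ on $\Omega'$. By (\ref{six}), $I_b$ is nowhere tangent to $\F$ there. Lemma \ref{tangent}(2) now shows that $D=S_1-(\sigma_1+\lambda)$ is a constant matrix with $D\fs\subset\fk$. As $D\ne0$, we have $\fk=D\fs$, and $D$ is invertible. From $[DI_1,DI_2]=2D^2I_3\in D\fs$ we get $DI_3\in\fs$. So the symmetric matrix $D$ lies in $\R\oplus\fs$ and must be scalar. This contradicts the choice of $S_1$.
\end{proof}

\begin{prop}\label{oct}
If $\V$ is octonionic and $k=7$, then $\F=\V$.
\end{prop}

\begin{proof}
Use the notation $P_i$, $\rho$ for $\V$, and $P_i'$, $\rho'$ for $\F$. Let $L\subset\Omega$ be a leaf of $\F$. It is the unit sphere of the $+1$-eigenspace $E'$ of some $P'_b$. Let $7+d$ be the rank of $\E$ on $\Omega$. If $d=0$, then $\F=\V$ by density. Suppose $d>0$.

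The map $\rho|_L$ has constant rank $d$, and its fibers are great spheres of dimension $7-d$. So $B=\rho(L)$ is a closed embedded $d$-manifold in $S^8$, and $L\to B$ is a smooth sphere bundle. Distinct fibers are disjoint, so $7-d\le3$. We rule out the four possible values of $d$.

\smallskip
\noindent\textit{The case $d=7$.} Here $B=\mathbb{RP}^7$ divides $S^8$ into two compact pieces. By the Mayer--Vietoris sequence, the generator of $H^1(B;\mathbb Z_2)$ extends over one of them. Its seventh power then vanishes on the boundary $B$, which is false.

\smallskip
\noindent\textit{The case $d=6$.} Here $B$ is simply connected. By the Gysin sequence, some $u\in H^2(B;\mathbb Z)$ has $u^3$ generating $H^6(B;\mathbb Z)$. The normal bundle of $B$ in $S^8$ is an oriented plane bundle with zero Euler class, so it is trivial. Thus $B$ is spin and $p_1(B)=0$. This contradicts the congruence $p_1u\equiv4u^3\pmod{24}$, valid on closed simply connected spin six-manifolds with torsion-free homology \cite{Wa}.

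\smallskip
\noindent\textit{The case $d=5$.} The vertical bundle of $L\to B$ would be a plane bundle over $S^7$ that restricts to $TS^2$ on a fiber. But plane bundles over $S^7$ are trivial.

\smallskip
\noindent\textit{The case $d=4$.} Let $V_1,V_2\subset E'$ be the linear spans of the fibers over distinct points $b_1,b_2\in B$. Then $E'=V_1\oplus V_2$. For $(\beta,\kappa)\in\R^9\times\R$, require that the function $\la\beta,\cdot\ra-\kappa$ on $B$ vanish at $b_1$ and $b_2$ and be critical at $b_1$. These are six linear conditions. They imply that the quadratic form $\la P_\beta y,y\ra-\kappa|y|^2$ on $E'$ vanishes on $V_2$ and has $V_1$ in its radical, so that it vanishes identically. Hence there is a four-dimensional space of vectors $\beta$ for which $\la\beta,\cdot\ra$ is constant on $B$.

Fix such a $\beta\neq0$, with constant value $\kappa$. The function $\la P_\beta y,y\ra$ is constant on $\rho^{-1}(B)$, whose tangent space at $y\in L$ is $\E_y$. As $\E$ is invariant along $\F$, the four-dimensional space $N=d\rho'(\E_y)$ does not depend on $y\in L$. For $v\in N$ we have $P_v'y\in\E_y$, and hence $\la P_\beta y,P_v'y\ra=0$. By Lemma \ref{cliff}, the component of $P_\beta y$ orthogonal to $E'$ is $P_w'y$ for a fixed $w\perp b$. The component in $E'$ is $\kappa y$. So $P_\beta$ agrees on $E'$ with
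$$R=\kappa P_b'+P_w'.$$
Both matrices are symmetric with scalar square, and it follows that $P_\beta^2=R^2$. If $w\ne0$, they therefore agree on $E'+RE'=\R^{16}$. If $w=0$, both equal $\kappa$ on $E'$ and $-\kappa$ on its orthogonal complement. In either case $P_\beta=R$.

The spans of the $P_i$ and of the $P_i'$ thus share a four-dimensional subspace. After orthogonal changes of basis, $P_i'=P_i$ for $i\le3$. Then $P_4',\dots,P_8'$ are symmetric and anticommute with $P_0,\dots,P_3$. So each element of their span has the form $P_v+tP_0P_1P_2P_3$, with $v$ in the span of the last five coordinate vectors. Its square
$$|v|^2+t^2+2t\,P_vP_0P_1P_2P_3$$
is scalar, so $t=0$ or $v=0$. On a five-dimensional linear space this forces $t\equiv0$. Hence the $P_i$ and the $P_i'$ have the same span, and $\F=\V$. This contradicts $d=4$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main2}.}
Let $\F$ be metric for $g$. By Proposition \ref{split}, it is metric for $g_0$, and $cC$ and $\hat\xi_+\hat\xi_-$ are basic. If $c\neq0$, the standing assumption of Propositions \ref{mixed}--\ref{oct} holds.

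If $k=7$, then $\F$ is as in (3) by Theorem \ref{LW} and Propositions \ref{product}, \ref{mixed} and \ref{oct}.

Let $k\le3$. By Propositions \ref{mixed} and \ref{quat}, $\fk$ preserves $H_0$ and $cC$. If $\fk$ commutes with both of $\xi_\pm$, it preserves $g$, and $\F$ is the orbit foliation of a linear isometric action. Otherwise $\xi_\pm\ne0$, and by Proposition \ref{product} one of them, say $\xi_+$, lies in $\fk$.
\begin{itemize}
\item If $k=1$, then $\xi_-$ does not commute with $\xi_+$. So $g$ is triaxial and $\F$ is as in (1).
\item If $k=3$, every element of $\fk$ is conjugate to a multiple of $\xi_+$ and so has scalar square. Hence $\fk$ is spanned by a quaternionic structure. If $c\ne0$, Proposition \ref{quat} shows that $\fk\cap\fs$ is a nonzero ideal of $\fk$, so $\fk=\fs$. Thus $\F$ is as in (2).
\end{itemize}

Conversely, each foliation in (1)--(3) is metric for $g_0$. For each of them, $cC$ either vanishes on $\Sigma$, or is $\fk$-invariant with $k=1$, or is a polynomial in the basic functions $\hat I_a$. The function $\hat\xi_+\hat\xi_-$ either vanishes on $\Sigma$ or is a product of basic functions. So these foliations are metric for $g$ by Lemma \ref{basic}.

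It remains to see that they are inhomogeneous. Local Killing fields of a simply connected analytic Riemannian manifold extend globally \cite{No}, so those of $g$ belong to $\so(n+1)$. If $\F$ is homogeneous, Lemma \ref{tangent}(1) therefore shows that $k\le3$ and that $\fk$ preserves $g$. This excludes (3). In (1) and (2), the algebra $\fk$ preserves $H_0$ and $cC$ and contains, say, $\xi_+$. The derivative of $\hat\xi_+\hat\xi_-$ along $K\in\fk$ is, up to sign,
$$\widehat{[K,\xi_+]}\,\hat\xi_-+\hat\xi_+\,\widehat{[K,\xi_-]}.$$
If $g$ is triaxial, this is nonzero for $K=\xi_+$. If not, then $k=3$ and $\xi_-$ is a multiple of $\xi_+$, and it is nonzero for any $K\in\fk$ not commuting with $\xi_+$. So $\fk$ does not preserve $g$.\qed\\

\noindent\textit{Proof of Corollary \ref{cor1}.}
By Theorem \ref{main2}, an inhomogeneous one-dimensional metric foliation exists exactly when $g$ is triaxial. By the classification of geodesic orbit metrics on spheres \cite{Ni}, the triaxial spheres are exactly the homogeneous spheres that are not geodesic orbit spaces.\qed\\

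\noindent\textit{Proof of Corollary \ref{cor2}.}
Item (1) of Theorem \ref{main2} occurs exactly for triaxial metrics. Every orthogonal complex structure on $\R^{4m}$ is part of a quaternionic structure. So item (2) occurs exactly when $n\geq7$, $n\equiv3\pmod4$ and $\xi_\pm\ne0$. The matrices $P_1P_2$, $P_2P_3$, $P_1P_3$ form a quaternionic structure inside $\spin(9)$, and all quaternionic structures on $\R^{16}$ are conjugate under $O(16)$. So item (3) occurs for every homogeneous metric on $S^{15}$. The metrics for which none of the three occurs are those listed.\qed\\

\noindent\textit{Proof of Corollary \ref{cor3}.}
By \cite{Zi}, the metric is homothetic to the quotient, by the circle generated by $I_1$, of a metric of type (H) on $S^{4m-1}$ with $m\ge2$ and $q_1=q_2=q_3\ne0$. A metric foliation of the quotient pulls back to a metric foliation $\F$ with $k>1$ to which $I_1$ is tangent. By Proposition \ref{split} and Lemma \ref{tangent}(1), $I_1\in\fk$, so $k=3$. By Proposition \ref{quat}, $\fk\cap\fs$ is a nonzero ideal of $\fk$. Hence $\F=\V$, which projects to the twistor fibration. Conversely, that fibration is metric because $\V$ is.\qed

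\begin{thebibliography}{MaSc}

\bibitem[Be]{Be} A. L. Besse, \textit{Einstein manifolds}, Springer, 1987.

\bibitem[GrGr]{GrGr} D. Gromoll and K. Grove, \textit{The low-dimensional metric foliations of Euclidean spheres}, J. Differential Geom. 28 (1988), 143--156.

\bibitem[KeSh]{KeSh} M. Kerin and K. Shankar, \textit{Riemannian submersions from simple, compact Lie groups}, arXiv:0910.4344.

\bibitem[LMR]{LMR} S. Lin, R. A. E. Mendes and M. Radeschi, \textit{Manifold submetries from compact homogeneous spaces}, arXiv:2512.16606.

\bibitem[LyWi]{LyWi} A. Lytchak and B. Wilking, \textit{Riemannian foliations of spheres}, Geom. Topol. 20 (2016), 1257--1274.

\bibitem[MaSc]{MaSc} M. Mainkar and B. Schmidt, \textit{Metric foliations of homogeneous three-spheres}, arXiv:1803.08900.

\bibitem[Mo]{Mo} R. Montgomery, \textit{How much does the rigid body rotate? A Berry's phase from the 18th century}, Amer. J. Phys. 59 (1991), 394--398.

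\bibitem[Mu]{Mu} M. Munteanu, \textit{One-dimensional metric foliations on compact Lie groups}, Michigan Math. J. 54 (2006), 25--32.

\bibitem[Ni]{Ni} Yu. G. Nikonorov, \textit{Geodesic orbit Riemannian metrics on spheres}, Vladikavkaz. Mat. Zh. 15 (2013), no. 3, 67--76.

\bibitem[No]{No} K. Nomizu, \textit{On local and global existence of Killing vector fields}, Ann. of Math. 72 (1960), 105--120.

\bibitem[Ra]{Ra} M. Radeschi, \textit{Clifford algebras and new singular Riemannian foliations in spheres}, Geom. Funct. Anal. 24 (2014), 1660--1682.

\bibitem[RSW]{RSW} M. Radeschi, L. Scoffone and M. Wiemeler, \textit{Riemannian foliations on homotopy CROSSes}, arXiv:2602.16491.

\bibitem[Wa]{Wa} C. T. C. Wall, \textit{Classification problems in differential topology. V. On certain 6-manifolds}, Invent. Math. 1 (1966), 355--374.

\bibitem[Wi]{Wi} B. Wilking, \textit{Index parity of closed geodesics and rigidity of Hopf fibrations}, Invent. Math. 144 (2001), 281--295.

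\bibitem[Zi]{Zi} W. Ziller, \textit{Homogeneous Einstein metrics on spheres and projective spaces}, Math. Ann. 259 (1982), 351--358.

\end{thebibliography}

\end{document}
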